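\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Of}{{\Omega_f}}
\newcommand{\Ob}{{\Omega_b}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Le}{\mathcal L_\e}
\newcommand{\K}{\mathsf K}
\newcommand{\D}{\mathsf D}
\newcommand{\B}{\mathsf B}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
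\DeclareMathOperator{\cl}{cl}

\title{Nematic elastomer bilayers under an electric field:\\ Gamma-limits in all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Gamma-limit of the energy of an elastic film resting on a soft nematic elastomer layer, in the linearised model of Cesana and Le\'on Baldelli. The result covers every admissible ratio of thicknesses, every scaling of the Frank constant and an arbitrary applied voltage. The limit was known for nematic layers at least as thick as the film, and only at two extremes: negligible nematic length without an electric field, and a spatially constant order tensor. When the nematic length is small compared with the thickness of the layer, we show that relaxation remains complete under an electric field, and that the limit obeys an explicit linear Gauss law. We also identify three intermediate regimes. For Frank tensors and layers at least as thick as the film we find the exact threshold for elastic relaxation: it occurs if and only if the limiting ratio of nematic length to thickness is below $1/(2s_*)\approx0.429$, where $\tan s_*=2s_*$.
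\end{abstract}

\tableofcontents

\section{Introduction}

Nematic liquid crystal elastomers are rubbery networks carrying rod-like molecules with orientational order. The network stretches spontaneously along the direction of alignment, and the molecules turn in response to stresses and electric fields \cite{WT}. A sample can therefore accommodate an imposed strain by forming fine domains \cite{DD}. Refinement of the domains is limited by the \emph{nematic length}, the square root of the ratio of Frank's constant to the elastic modulus.

We study how this length competes with the dimensions of a thin structure, made of a stiff film bonded to a rigid substrate by a soft nematic layer to which a voltage is applied. The linearised energy coupling strain, order and electric field is due to Cesana and DeSimone \cite{CD}. Its mechanical part was relaxed by Cesana \cite{C10}, who also computed the limits for large bodies and small particles \cite{C11}, in the spirit of \cite{D93}. Bilayers were studied by Cesana and Le\'on Baldelli, first as membranes \cite{CLB18} and then as plates \cite{CLB}.

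To our knowledge, the results of \cite{CLB} are the strongest available for the plate model. They concern a nematic layer at least as thick as the film. In \cite[Theorems 1, 2]{CLB} the nematic length is negligible compared with the thickness of the layer and there is no electric field. In \cite[Theorems 3, 4]{CLB} there is a field, but the nematic length is so large that the limiting order tensor is constant. The treatment of the field relies on strong convergence of the order tensors. The G-closure of the dielectric operators under weak convergence is singled out there as an open problem.

Our main contribution is the Gamma-limit over the whole range of the model, with the field included (Theorems \ref{thm:relax} and \ref{thm:act}). Three features are new.

First, microstructure and electric field are treated together. For negligible nematic length the limit is explicit, it is the same for the three classes of order tensors, and its dielectric tensor is obtained by inserting the \emph{weak} limit of the order tensors into the constitutive law. Along minimising sequences the electric field converges strongly, although the order tensors need not (Corollary \ref{cor:saddle}).

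Second, we cover all scalings between the two extremes, and also nematic layers thinner than the film. Such layers pin the lower face of the film horizontally, while their mean shear is released by a vanishing displacement of the film.

Third, we locate the end of the relaxation regime. For Frank tensors, in the range of thicknesses of \cite{CLB}, the relaxed foundation energy found there is the limit if and only if the ratio of nematic length to thickness tends to $0$. The unrelaxed foundation energy is the limit if and only if the limit of this ratio is at least $\delta_*\approx 0.429$, the nematic length remaining small compared with the plate (Theorem \ref{thm:threshold} and Corollary \ref{cor:one}). The constant does not depend on the Poisson ratio.

On the mathematical side, we use the classical dual principle of electrostatics to turn the min-max problem into a minimisation; see \cite{DSZ} for a recent use of this duality in the Oseen--Frank theory. The dual energy is convex apart from the constraint on the order tensor. We show that the convex bound is attained by laminates whose interfaces are both compatible and free of charge, so that the G-closure is not needed. This refines the mechanical laminates of \cite{DD,C10}; an analogous double compatibility appears in magnetoelasticity \cite{DJ}. The critical scaling leads to a cell formula of a type familiar for thin films \cite{BFF,Shu}. We derive it with the blow-up method of \cite{FM} and the projection method of \cite{HKL}. The threshold comes from a sharp inequality for director fields in a clamped slab.

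The paper is organised as follows. Section \ref{sec:setting} presents the model. Section \ref{sec:relax} treats nematic lengths that are small compared with the plate, and Section \ref{sec:act} treats the remaining ones and the convergence of equilibria. The gluing argument and the recovery sequences are in the Appendix.

\subsection{Notation}

Greek indices take the values $1,2$, and repeated indices are summed. The canonical basis is $\iota_1,\iota_2,\iota_3$, and $\R^2$ is identified with $\R^2\times\{0\}$. Primes denote planar parts of vectors, matrices and operators, and $\nabla^\perp=(-\partial_2,\partial_1)$. For $U\subset\R^2$ we set $\hat U=U\times(-1,0)$, and $\bar f=\int_{-1}^0f\,dx_3$ is the thickness average. For $h>0$ and $z\in\R^3$,
\[
\nabla_h=(h\nabla',\partial_3),\qquad e_h(v)=\sym\nabla_hv,\qquad e(v)=\sym\nabla v,\qquad \K(z)=\sym(z\otimes\iota_3).
\]
The supremum of the affine minorants of $f$ is $f^{**}$. Squares are open, with sides parallel to the axes. The constant $C$ may vary between formulas.

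\section{Setting of the problem}\label{sec:setting}

Our starting point is the rescaled functional of \cite{CLB}, with the same admissible fields.

\paragraph{Domain.}
Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain. The film has thickness $\e$, the nematic layer has thickness $h:=\e^{p+1}$, and the stiffness of the layer relative to the film is $\e^{2-p}$. The standing assumptions of \cite{CLB}, that the layer is thin and soft, thus read
\[
-1<p<2 .
\]
After rescaling, the film occupies $\Of=\omega\times(0,1)$ and the layer occupies $\Ob=\hat\omega$. Displacements belong to $\mathcal V=\{u\in H^1(\omega\times(-1,1),\R^3):u(\cdot,-1)=0\}$.

\paragraph{Order tensors.}
The biaxial, uniaxial and Frank tensors form the sets
\begin{gather*}
\Q_B=\{Q=Q^T:\ \tr Q=0,\ Q+\tfrac13I\ge0\},\\
\Q_U=\{s(n\otimes n-\tfrac13I):|n|=1,\ -\tfrac12\le s\le1\},\qquad
\Q_{Fr}=\{n\otimes n-\tfrac13I:|n|=1\}.
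\end{gather*}
Fix $X\in\{Fr,U,B\}$. The convex hull of $\Q_X$ is $\Q_B$. As a reference state we take $Q_\circ=\iota_3\otimes\iota_3-\frac13I$ if $X=Fr$ and $Q_\circ=0$ otherwise. Each point of $\Q_X$ is joined to $Q_\circ$ by a smooth path in $\Q_X$. We shall use the lifting theorem of Ball and Zarnescu \cite{BZ}: on a box $O\subset\R^3$, every $P\in H^1(O,\Q_{Fr})$ equals $n\otimes n-\frac13I$ for some $n\in H^1(O,S^2)$. In that case $|\partial_iP|^2=2|\partial_in|^2$ for each $i$.

\paragraph{Mechanical model.}
For $-1<\nu<\frac12$ the form $W(A)=\frac12(|A|^2+\frac{\nu}{1-2\nu}\tr^2A)$ is positive definite on symmetric matrices. For $u\in\mathcal V$ and $Q\in H^1(\Ob,\Q_X)$, the film and the layer have the energies
\begin{align*}
J_f^\e(u)&=\int_\Of W(\kappa_\e(u))\,dx,&
\kappa_\e(u)&=\begin{pmatrix}e_{\alpha\beta}(u)&\e^{-1}e_{\alpha3}(u)\\ \text{sym}&\e^{-2}e_{33}(u)\end{pmatrix},\\
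J_b^\e(u,Q)&=\int_\Ob\Big(W(e_h(w)-Q)+\frac{\delta_\e^2}2|\nabla_hQ|^2\Big)dx,&
w&=(\e^{-p}u',u_3).
\end{align*}
Here $\delta_\e>0$ is the ratio of the nematic length to the thickness of the layer.

\paragraph{Electrostatic work.}
Let $\epsilon_\perp,\epsilon_\parallel>0$ and $\epsilon_a=\epsilon_\parallel-\epsilon_\perp$. The dielectric tensor $\D(Q)=\epsilon_\perp I+\epsilon_a(Q+\frac13I)$ is uniformly positive definite on $\Q_B$. Fix $\phi_0\in H^1(\omega)$ and a subset $\partial_D\omega\subset\partial\omega$ of positive length. The spaces $H^1_D(\omega)$ and $H^1_D(\Ob)$ consist of the functions vanishing on $\partial_D\omega$ and on $\partial_D\omega\times(-1,0)$. The total energy under Gauss law is
\begin{equation}\label{eq:F}
\F_\e(u,Q)=J_f^\e(u)+J_b^\e(u,Q)-\E_\e(Q),\qquad
\E_\e(Q)=\min_{\phi\in\phi_0+H^1_D(\Ob)}\frac1{2h^2}\int_\Ob\D(Q)\nabla_h\phi\cdot\nabla_h\phi,
\end{equation}
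on $\mathcal V\times H^1(\Ob,\Q_X)$, and $+\infty$ elsewhere. Testing with $\phi_0$ gives $0\le\E_\e\le C$.

For $Q\in\Q_B$ and $b\in\R^3$ put
\[
N(Q,b)=\tfrac12\D(Q)^{-1}b\cdot b=\max_{E\in\R^3}\big(b\cdot E-\tfrac12\D(Q)E\cdot E\big).
\]
As $\D$ is affine, $N$ is jointly convex. Let $\mathcal D_\e$ be the set of $b\in L^2(\Ob,\R^3)$ orthogonal to $\nabla_h\psi$ for all $\psi\in H^1_D(\Ob)$. Then
\begin{equation}\label{eq:dual}
-\E_\e(Q)=\min_{b\in\mathcal D_\e}\int_\Ob\big(N(Q,b)-b'\cdot\nabla'\phi_0\big)dx .
\end{equation}
Indeed, let $E=h^{-1}\nabla_h\phi$ with $\phi$ optimal in \eqref{eq:F}. Every $b\in\mathcal D_\e$ satisfies $\int b'\cdot\nabla'\phi_0=\int b\cdot E$, which gives ``$\le$''. Equality holds for $b=\D(Q)E$, which lies in $\mathcal D_\e$ by Gauss law. This optimal $b$ is bounded in $L^2$, uniformly in $Q$ and $\e$.

The planar dielectric tensor is the Schur complement $\B_{\alpha\beta}=\D_{\alpha\beta}-\D_{\alpha3}\D_{\beta3}/\D_{33}$. It satisfies $N(Q,d)=\frac12\B(Q)^{-1}d\cdot d$ for $d\in\R^2$. Let $\mathcal D$ be the set of $d\in L^2(\omega,\R^2)$ orthogonal to $\nabla'\psi$ for all $\psi\in H^1_D(\omega)$. For $Q\in L^2(\omega,\Q_B)$ the same argument gives
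\begin{equation}\label{eq:dual2}
\E_0(Q):=\min_{\phi\in\phi_0+H^1_D(\omega)}\frac12\int_\omega\B(Q)\nabla'\phi\cdot\nabla'\phi
=-\min_{d\in\mathcal D}\int_\omega\big(N(Q,d)-d\cdot\nabla'\phi_0\big).
\end{equation}
Note that $\mathcal D\subset\mathcal D_\e$. Conversely, the test functions $\psi(x')$ and $x_3\psi(x')$ show that
\begin{equation}\label{eq:b3}
\bar b'\in\mathcal D\quad\text{and}\quad \bar b_3=h\dv'\overline{x_3b'}\qquad\text{for all }b\in\mathcal D_\e .
\end{equation}

\subsection{Scaling regimes}

The nematic length relative to the size of the plate is $\ell_\e:=h\delta_\e$. We let $\e\to0$ along a sequence such that
\[
\delta_\e\to\delta\in[0,\infty],\qquad \ell_\e\to\ell\in[0,\infty].
\]
Every sequence has a subsequence of this kind, so the five cases in Table \ref{tab} are exhaustive.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Regime & Limit for $-1<p<2$ and any $\phi_0$ & Treated in \cite{CLB}\\ \midrule
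$\delta=0$ & explicit, biaxial (Theorem \ref{thm:relax}) & $p\le0$, $\phi_0=0$\\
$0<\delta<\infty$ & cell formula (Theorems \ref{thm:relax}, \ref{thm:threshold}) & no\\
$\delta=\infty$, $\ell=0$ & convex envelope (Theorems \ref{thm:relax}, \ref{thm:threshold}) & no\\
$0<\ell<\infty$ & explicit, with Frank energy (Theorem \ref{thm:act}) & no\\
$\ell=\infty$ & explicit, constant $Q$ (Theorem \ref{thm:act}) & $p\le0$, $\delta_\e^2\e^{p+2}\to\infty$\\ \bottomrule
\end{tabular}
\caption{Scalings of the nematic length.}\label{tab}
\end{table}

We write $(u_\e,Q_\e)\to(u,Q)$ if $u_\e\to u$ strongly in $L^2(\Of,\R^3)$ and $\bar Q_\e\wto Q$ weakly in $L^2(\omega,\R^{3\times3})$. Gamma-limits of $\F_\e$ refer to this convergence. The set $L^2(\omega,\Q_B)$ is weakly compact and metrisable, so diagonal arguments are available.

Limit displacements belong to the Kirchhoff--Love space
\[
KL=\{u=(\zeta'-x_3\nabla'\zeta_3,\zeta_3):\ \zeta'\in H^1(\omega,\R^2),\ \zeta_3\in H^2(\omega)\}.
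\]
The exponent $p$ enters the limit through three objects: the space $KL^p$ of admissible displacements, the displacement $z$ transmitted to the layer, and the space $\Sigma$ of additional shifts of the interface that cost no energy in the film.
\[
\begin{array}{c|ccc}
 & KL^p & z & \Sigma\\ \hline
-1<p<0 & KL & \zeta_3\iota_3 & \{0\}\\
p=0 & KL & \zeta & \{0\}\\
0<p<2 & \{u\in KL:\zeta'=0\} & \zeta_3\iota_3 & \R^2
\end{array}
\]
For $u\in KL^p$, the plate energy and the coupling energy are
\[
J_f(u)=\frac12\int_\Of\Big(|e'(u)|^2+\frac\nu{1-\nu}\tr^2e'(u)\Big)dx,\qquad
J_c(u,Q)=\int_\omega\big(W(\K(z))-\K(z)\cdot Q\big)dx'.
\]

\section{Relaxation}\label{sec:relax}

When $\ell=0$ the order tensors can oscillate. We first separate the energy of these oscillations from the rest, and then compute its limit.

\subsection{Estimates and compactness}

The results of this subsection hold for all $\delta$ and $\ell$. For $U\subset\R^2$ set
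\[
\Le(v,P,b;U)=\int_{\hat U}\Big(W(e_h(v)-P)+\frac{\delta_\e^2}2|\nabla_hP|^2+N(P,b)\Big)dx .
\]

\begin{lemma}[Korn-type inequality]\label{lem:korn}
Let $U\Subset\omega$. For $h$ small, every $w\in H^1(\Ob,\R^3)$ with $w(\cdot,-1)=0$ satisfies
$\int_{\hat U}|w|^2+\int_U|w(\cdot,0)|^2\le C\int_\Ob|e_h(w)|^2$, where $C$ is universal.
\end{lemma}

\begin{proof}
Cover $U$ by squares of the grid $h\mathbb Z^2$ contained in $\omega$. The substitution $x'=hy'$ turns $e_h$ into $e$ and each column into a unit cube. Apply Korn's inequality for fields vanishing on one face and the trace inequality, and sum.
\end{proof}

\begin{proposition}[Limit strains and splitting of the energy]\label{prop:split}
Suppose that $u_\e\to u$ in $L^2(\Of,\R^3)$ and $\F_\e(u_\e,Q_\e)\le C$. Then:
\begin{itemize}
\item[a)] $u\in KL^p$, $u_\e\wto u$ in $H^1(\Of,\R^3)$, and $\liminf J_f^\e(u_\e)\ge J_f(u)$;
\item[b)] $v_\e:=w_\e-(1+x_3)z$ is bounded in $L^2(\hat U)$ for each $U\Subset\omega$, and $\dist(v_\e(\cdot,0),\Sigma)\to0$ in $L^2(\omega)$;
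\item[c)] $e_h(v_\e)$ is bounded in $L^2(\Ob)$, and each weak cluster point of $\overline{e_h(v_\e)}$ has the form $\K(\xi)$ with $\xi\in L^2(\omega,\Sigma)$;
\item[d)] for any $b_\e\in L^2(\Ob,\R^3)$,
\[
J_b^\e(u_\e,Q_\e)+\int_\Ob N(Q_\e,b_\e)=J_c(u,\bar Q_\e)+\Le(v_\e,Q_\e,b_\e;\omega)+o(1).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $\E_\e\le C$, the strains $\kappa_\e(u_\e)$ and $e_h(w_\e)$ are bounded in $L^2$. Korn's inequality gives weak convergence in $H^1(\Of)$, and $e_{i3}(u)=0$, that is, $u\in KL$. The integrand of $J_f$ is the minimum of $W$ over symmetric matrices with given planar block. The inequality in a) follows by lower semicontinuity.

The traces $u_\e(\cdot,0)$ converge to $\zeta$ strongly in $L^2(\omega)$. If $p\le0$, this gives $w_\e(\cdot,0)\to z$. If $p>0$, it gives the same for the third component. In that case $\e^{-p}u_\e'(\cdot,0)$ is locally bounded in $L^2$ by Lemma \ref{lem:korn}, so $\zeta'=0$. Together with Lemma \ref{lem:korn}, this proves a) and b).

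Next, $e_h(w_\e)-e_h(v_\e)\to\K(z)$ in $L^2(\Ob)$, and
\begin{equation}\label{eq:mean}
\overline{e_h(v_\e)}=\K(v_\e(\cdot,0))+h\sym(\nabla'\bar v_\e\,|\,0).
\end{equation}
By b), the last term tends to zero in distributions, and c) follows.

For d), we expand the quadratic form and use $\tr Q_\e=0$:
\[
W(\K(z)+e_h(v_\e)-Q_\e)=W(\K(z))-\K(z)\cdot Q_\e+W(e_h(v_\e)-Q_\e)+DW(\K(z))\cdot e_h(v_\e).
\]
We have $DW(\K(z))\cdot\K(\xi)=0$ for $\xi\in\Sigma$, because for $p>0$ the first matrix is diagonal and the second has zero diagonal. By c), the integral of the last term tends to zero.
\end{proof}

The next lemma says that the film acts as a rigid lid on the scale $h$. It is the only place where $p<2$ is used.

\begin{lemma}[Rigidity of the interface]\label{lem:lid}
In the setting of Proposition \ref{prop:split}, fix $R>0$ and let $S$ range over the squares of the grid $Rh\mathbb Z^2$ contained in $\omega$. There are $\xi_S\in\Sigma$ and $\rho_S\in H^1(\hat S,\R^3)$ such that
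\[
\rho_S(\cdot,-1)=0,\qquad\rho_S(\cdot,0)=v_\e(\cdot,0)-\xi_S,\qquad\sum_S\int_{\hat S}|\nabla_h\rho_S|^2\to0 .
\]
\end{lemma}

\begin{proof}
For $g\in H^1(S\times(0,t))$, the function $\rho(x)=(1+x_3)g(x',-tx_3)$ satisfies
\begin{equation}\label{eq:ext}
\int_{\hat S}|\nabla_h\rho|^2\le\frac2t\int_{S\times(0,t)}\big(h^2|\nabla'g|^2+t^2|\partial_3g|^2+|g|^2\big).
\end{equation}
We use this extension componentwise. First let $g$ be a component of $(\e^{-p}u_\e',u_{\e,3})-z$ in the film: any component if $p\le0$, the third if $p>0$. Then $g$ is bounded in $H^1(\Of)$ and $g(\cdot,0)\to0$ in $L^2(\omega)$. With $t=h$, the sum of the right-hand sides of \eqref{eq:ext} is at most
$C(h\|\nabla g\|^2_{L^2(\Of)}+\|g(\cdot,0)\|^2_{L^2(\omega)})$, which tends to zero.

It remains to treat the planar components for $p>0$. Take $t=\e^p$. The field $\tilde u$ defined by $\tilde u(x',\e x_3)=(\e u_\e',u_{\e,3})(x)$ has strain $\e\kappa_\e(u_\e)$, and the vertical derivative of $\tilde u'$ is $\partial_3u'_\e$. The box $S\times(0,h)$ has a fixed shape. Korn's inequality on this box gives $c_S\in\R^2$ with
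\[
\int_{S\times(0,t)}|\partial_3u_\e'-c_S|^2\le C_R\,\e^2\int_{S\times(0,t)}|\kappa_\e(u_\e)|^2 .
\]
Put $g=\e^{-p}(u_\e'-x_3c_S)-\xi_S$, with $\xi_S\in\R^2$ chosen so that $g$ has zero mean on $S\times(0,t)$. By Poincar\'e's inequality, the third term in \eqref{eq:ext} is bounded by $C_R$ times the first two. Summing over $S$, we obtain the bound
\[
C_R\,\e^{-3p}\e^{2p+2}\int_\Of\big(|\nabla'u_\e'|^2+|\kappa_\e(u_\e)|^2\big)\le C_R\,\e^{2-p}\to0.\qedhere
\]
\end{proof}

\subsection{Effective energy densities}

For $0\le\delta<\infty$ let $L_\delta(v,P,b)=W(e(v)-P)+\frac{\delta^2}2|\nabla P|^2+N(P,b)$.

\begin{definition}
A \emph{texture} over a square $S$ is a triple $(v,P,b)\in H^1(\hat S,\R^3)\times H^1(\hat S,\Q_X)\times L^2(\hat S,\R^3)$ such that $v(\cdot,-1)=0$, $v(\cdot,0)$ is a constant $\xi\in\Sigma$, and $\int b\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(S\times[-1,0])$. It is \emph{periodic} if its $S$-periodic extension is a texture over every square. It is a \emph{tile} if it equals $((1+y_3)\xi,Q_\circ,d)$ near the lateral boundary, for a constant $d\in\R^2$.
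\end{definition}

Averages over $\hat S$ are denoted by $\av\cdot$. A periodic texture has $\av{e(v)}=\K(\xi)$ and $\av{b_3}=0$. A tile is periodic and has $\av b=d$. On $\Q_B\times\R^2$ we define
\begin{align}
\gamma_0(Q,d)&=\min_{\xi\in\Sigma}W(\K(\xi)-Q)+N(Q,d),\notag\\
\gamma_\delta&=\big(\hat\gamma_\delta\big)^{**}\quad\text{for }0<\delta<\infty,\label{eq:cell}\\
\gamma_\infty&=\big(\gamma_0|_{\Q_X\times\R^2}\big)^{**},\notag
\end{align}
where $\hat\gamma_\delta(Q,d)$ is the infimum of $\av{L_\delta(v,P,b)}$ over periodic textures, of any period, with $\av P=Q$ and $\av b=d$. The function $\gamma_0$ is convex. Jensen's inequality and comparison with the homogeneous textures $((1+y_3)\xi,Q,d)$ give
\begin{equation}\label{eq:order}
|d|^2/C\le\gamma_0\le\gamma_\delta\le\gamma_\infty\le C(1+|d|^2).
\end{equation}
The following lemma, proved in the Appendix, shows that the lateral conditions are immaterial on large cells.

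\begin{lemma}\label{lem:free}
Let $0<\delta<\infty$, and let $a(Q,d)$ be an affine function such that $\av{L_\delta(v,P,b)-a(P,b')}\ge0$ for every tile. For each $\eta>0$ there is $R_0$ such that
\[
\av{L_\delta(v,P,b)-a(P,b')}\ge-\eta
\]
for every texture over a square of side at least $R_0$. In particular, $a\le\gamma_\delta$.
\end{lemma}

\subsection{Gamma-limits of nematic foundations under an electric field}

For $\delta\in[0,\infty]$ and $(u,Q)\in KL^p\times L^2(\omega,\Q_B)$ set
\begin{equation}\label{eq:G}
\G_\delta(u,Q)=J_f(u)+J_c(u,Q)+\min_{d\in\mathcal D}\int_\omega\big(\gamma_\delta(Q,d)-d\cdot\nabla'\phi_0\big)dx',
\end{equation}
and let $\G_\delta=+\infty$ elsewhere. The minimum exists by convexity and \eqref{eq:order}.

\begin{theorem}[Relaxation under an electric field]\label{thm:relax}
Let $-1<p<2$, $X\in\{Fr,U,B\}$, $\phi_0\in H^1(\omega)$, $\delta\in[0,\infty]$ and $\ell=0$. Then
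\[
\Gamma\hbox{-}\lim_{\e\to0}\F_\e=\G_\delta .
\]
If $\delta=0$, or if $X=B$, the limit on $KL^p\times L^2(\omega,\Q_B)$ is
\begin{equation}\label{eq:G0}
\G_0(u,Q)=J_f(u)+\frac12\int_\omega\Big(|Q'|^2+2|\sigma|^2+(\zeta_3-Q_{33})^2+\frac\nu{1-2\nu}\zeta_3^2\Big)dx'-\E_0(Q),
\end{equation}
where $\sigma=(Q\iota_3)'$ for $p<0$, $\sigma=(Q\iota_3)'-\frac12\zeta'$ for $p=0$, and $\sigma=0$ for $p>0$.
\end{theorem}

\begin{proof}
The two Gamma-convergence inequalities are Propositions \ref{prop:lower} and \ref{prop:upper}. Formula \eqref{eq:G0} follows from \eqref{eq:dual2}, since for $p>0$ the minimum in $\gamma_0$ is attained at $\xi=2(Q\iota_3)'$. If $X=B$, then $\gamma_\infty=\gamma_0$, and \eqref{eq:order} gives $\gamma_\delta=\gamma_0$.
\end{proof}

For Frank tensors, the cell problem can be solved as soon as $\delta$ reaches an explicit value. Let $s_*$ be the root of $\tan s=2s$ in $(0,\pi/2)$, and put
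\[
\delta_*=\frac1{2s_*}=0.4289\ldots
\]

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $X=Fr$. Then $\G_\delta=\G_\infty$ for all $\delta\ge\delta_*$. If moreover $-1<p\le0$, the following hold.
\begin{itemize}
\item[a)] $\displaystyle\G_\infty(u,Q)=\G_0(u,Q)+\frac12\int_\omega\Big(\frac23-|Q|^2\Big)dx'$.
\item[b)] For $0<\delta<\delta_*$ and $\phi_0=0$,
\[
\min_Q\G_0(0,Q)=0<\frac{\delta^2}{\delta_*^2}\frac{|\omega|}3\le\min_Q\G_\delta(0,Q)<\frac{|\omega|}3=\min_Q\G_\infty(0,Q).
\]
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:threshold}.

\subsection{Proof of the Gamma-convergence theorem}

\begin{proposition}[Lower bound inequality]\label{prop:lower}
If $\ell=0$ and $(u_\e,Q_\e)\to(u,Q)$, then $\liminf\F_\e(u_\e,Q_\e)\ge\G_\delta(u,Q)$.
\end{proposition}

\begin{proof}
We may assume that the energies converge to a finite limit, and we pass to subsequences freely. Let $b_\e$ be optimal in \eqref{eq:dual}. By \eqref{eq:b3}, $\bar b_\e\wto d$ for some $d\in\mathcal D$. Write $\mu_\e(U)=\Le(v_\e,Q_\e,b_\e;U)$. By Proposition \ref{prop:split}, it suffices to prove
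\begin{equation}\label{eq:goal}
\liminf_{\e\to0}\mu_\e(\omega)\ge\int_\omega\gamma_\delta(Q,d)\,dx'.
\end{equation}

\emph{The convex bound.} Jensen's inequality in $x_3$, Proposition \ref{prop:split}c) and weak lower semicontinuity give, for any $\delta$ and $\ell$,
\begin{equation}\label{eq:convex}
\liminf_{\e\to0}\int_\Ob\big(W(e_h(v_\e)-Q_\e)+N(Q_\e,b_\e)\big)\ge\int_\omega\gamma_0(Q,d).
\end{equation}
This settles the case $\delta=0$.

\emph{Localisation.} For $\delta>0$ we shall prove that
\begin{equation}\label{eq:local}
\liminf_{\e\to0}\mu_\e(U_1)\ge\int_Ua(Q,d)\,dx'
\end{equation}
for all squares $U\Subset U_1\Subset\omega$ and all affine $a\le\gamma_\delta$. Let $\mu$ be a weak$^*$ limit of the measures $\mu_\e$ in $\omega$. Shrinking $U_1$ in \eqref{eq:local} gives $\mu(\cl U)\ge\int_Ua(Q,d)$. The density of the absolutely continuous part of $\mu$ is then at least $a(Q,d)$ almost everywhere. As $\gamma_\delta$ is the supremum of countably many such $a$, \eqref{eq:goal} follows.

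\emph{The case $0<\delta<\infty$.} Tiles are periodic, so Lemma \ref{lem:free} applies to $a$. Fix $\eta>0$ and use Lemma \ref{lem:lid} with $R=R_0$. For each grid square $S\subset U$, the substitution $x'=hy'$ makes $(v_\e-\rho_S,Q_\e,b_\e)$ a texture over a square of side $R_0$. Replacing $v_\e$ by $v_\e-\rho_S$ and $\delta_\e$ by $\delta$ changes the total energy of these squares by $o(1)$. The squares exhaust $U$ in measure, and $a(Q_\e,b_\e')$ is bounded in $L^2$. Hence
\[
\mu_\e(U)\ge\int_{\hat U}a(Q_\e,b_\e')-\eta|U|-o(1).
\]
Letting $\e\to0$ and then $\eta\to0$ gives \eqref{eq:local}.

\emph{The case $\delta=\infty$.} We average on a scale between $h$ and $\ell_\e$. Let $r=h\delta_\e^{1/2}$, which tends to zero because $\ell=0$. Let $\varrho_r$ be a standard planar mollifier, and write $[f]=\varrho_r*\bar f$. Then
\[
\|h\nabla'[f]\|_{L^2(U)}\le C\delta_\e^{-1/2}\|f\|_{L^2(\hat U_1)}.
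\]
By \eqref{eq:b3}, \eqref{eq:mean} and Proposition \ref{prop:split}b), both $[b_{\e,3}]$ and $\dist([e_h(v_\e)],\K(\Sigma))$ tend to zero in $L^2(U)$. Jensen's inequality now yields
\begin{equation}\label{eq:moll}
\mu_\e(U_1)\ge\int_U\big(W([e_h(v_\e)]-[Q_\e])+N([Q_\e],[b_\e])\big)\ge\int_U\gamma_0([Q_\e],[b'_\e])-o(1).
\end{equation}
The bound on the Frank energy gives
\[
\|[Q_\e]-Q_\e\|_{L^2(\hat U)}\le C\big(r\|\nabla'Q_\e\|_{L^2(\Ob)}+\|\partial_3Q_\e\|_{L^2(\Ob)}\big)\le C\delta_\e^{-1/2},
\]
so that $\dist([Q_\e],\Q_X)\to0$ in $L^2(U)$.

Let $E\in\R^2$ be the gradient of $a$ in its second variable. The function
\[
P\mapsto\min_{c\in\R^2}(\gamma_0-a)(P,c)=(\gamma_0-a)(P,0)-\tfrac12\B(P)E\cdot E
\]
is Lipschitz on $\Q_B$, and it is nonnegative on $\Q_X$ because $a\le\gamma_\infty$. Therefore $\gamma_0(P,c)\ge a(P,c)-C\dist(P,\Q_X)$ on $\Q_B\times\R^2$. Insert this into \eqref{eq:moll}. Since $[Q_\e]\wto Q$ and $[b'_\e]\wto d$ in $L^2(U)$, we obtain \eqref{eq:local}.
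\end{proof}

\begin{proposition}[Upper bound inequality]\label{prop:upper}
Let $\ell=0$ and $(u,Q)\in KL^p\times L^2(\omega,\Q_B)$. There are $(u_\e,Q_\e)\to(u,Q)$ with $\limsup\F_\e(u_\e,Q_\e)\le\G_\delta(u,Q)$. If $p\le0$, one can take $u_\e'=u'$ in $\Of$.
\end{proposition}

The construction is given in the Appendix.

\subsection{The critical nematic length}\label{sec:threshold}

In this subsection $X=Fr$, $\Lambda=\delta_*^2$ and $\|f\|^2=\av{|f|^2}$.

\begin{lemma}\label{lem:1d}
Every $f\in H^1_0(-1,0)$ satisfies $\|f\|^2+\bar f^2\le\Lambda\|\partial_3f\|^2$, with equality for some smooth $f\ne0$. Moreover, $\pi^2\Lambda>3/2$.
\end{lemma}

\begin{proof}
The best constant $\Lambda_1$ is attained, by compactness. Testing with $\sin\pi y_3$ gives $\pi^2\Lambda_1\ge1+8/\pi^2>3/2$. In particular, $s:=1/(2\sqrt{\Lambda_1})<\pi/2$. For an optimal $f$, the nonzero function $g=f+\bar f$ solves $-\Lambda_1\partial_3^2g=g$. It equals $\bar f$ at both endpoints, so it is a multiple of $\cos(s(2y_3+1))$. Its mean is $2\bar f$, so $\sin s/s=2\cos s$. Thus $s=s_*$.
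\end{proof}

\begin{proposition}\label{prop:sharp}
The inequality
\begin{equation}\label{eq:sharp}
\Big\langle W(e(v)-P)+\frac{\delta^2}2|\nabla P|^2\Big\rangle\ge\frac13
\end{equation}
holds for all periodic textures with $\xi=0$ if and only if $\delta\ge\delta_*$.
\end{proposition}

\begin{proof}
We have $|P|^2=\frac23$, and $v$ vanishes on both faces. Integration by parts gives
\begin{equation}\label{eq:parts}
\av{W(e(v)-P)}=\frac13+\frac14\Big(\|\nabla v\|^2+\frac1{1-2\nu}\|\dv v\|^2\Big)+\av{v\cdot\dv P},
\end{equation}
and $\frac1{1-2\nu}>\frac13$. Steps 1--3 prove \eqref{eq:sharp} for $\delta=\delta_*$, and hence for larger $\delta$.

\emph{Step 1: use of the Frank constraint.} Let $\dv'P=\partial_\alpha P\iota_\alpha\in\R^3$. We claim that
\begin{equation}\label{eq:slice}
\|\dv'P\|^2\le\tfrac12\|\nabla'P\|^2 .
\end{equation}
By periodicity, $\|\dv'P\|^2=\av{\partial_\beta P\iota_\alpha\cdot\partial_\alpha P\iota_\beta}$. Lift $P$ to a director $n$ on the cell and let $A=(\nabla'n\,|\,0)$, so that $A^Tn=0$. The last integrand equals $\tr(A^2)+|An|^2$. If $A_0$ is the restriction of $A$ to $n^\perp$, then $\tr(A^2)=\tr(A_0^2)\le|A_0|^2$. The integrand is thus at most $|A|^2=\frac12|\nabla'P|^2$, which proves \eqref{eq:slice}.

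\emph{Step 2: reduction to a quadratic inequality.} Let $V(y)=\int_{-1}^{y_3}(v-\bar v)$ and $G=(\nabla'V\,|\,v)$. As $V$ vanishes on both faces, $\av{\partial_3V_i\,\partial_\alpha P_{i\alpha}}=\av{\partial_\alpha V_i\,\partial_3P_{i\alpha}}$. Hence
\[
\av{v\cdot\dv P}=\av{\bar v\cdot\dv'P}+\av{\tau\cdot\partial_3P},
\]
where $\tau$ is the symmetric traceless part of $G$. By \eqref{eq:slice} and Young's inequality,
\[
|\av{v\cdot\dv P}|\le\frac{Y(v)}{4\Lambda}+\frac\Lambda2\|\nabla P\|^2,\qquad Y(v):=\|\bar v\|^2+2\|\tau\|^2 .
\]
In view of \eqref{eq:parts}, it is enough to show that
\begin{equation}\label{eq:Y}
Y(v)\le\Lambda\big(\|\nabla v\|^2+\tfrac13\|\dv v\|^2\big).
\end{equation}
From $2|\tau|^2=|G|^2+\tr(G^2)-\frac23\tr^2G$ and horizontal integration by parts,
\begin{equation}\label{eq:Yexp}
\begin{split}
Y(v)={}&\|\bar v\|^2+\|v\|^2+\tfrac13\|v_3\|^2+\|\nabla'V\|^2+\tfrac13\|\dv'V'\|^2\\
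&+2\av{v'\cdot\nabla'V_3}+\tfrac43\av{\nabla'v_3\cdot V'}.
\end{split}
\end{equation}

\emph{Step 3: proof of \eqref{eq:Y}.} Parity refers to reflection in the plane $y_3=-\frac12$. Split $v$ into a part with $v'$ even and $v_3$ odd, and a part with $v'$ odd and $v_3$ even. In each part, $V_i$ has the parity opposite to that of $v_i$. There are therefore no cross terms on either side of \eqref{eq:Y}, and we may treat the parts separately.

If $f$ vanishes on both faces, then $\|f\|\le\|\partial_3f\|/\pi$, and $\|f\|\le\|\partial_3f\|/(2\pi)$ if $f$ is odd. In particular, $\|V_i\|\le\|v_i\|/\pi$, and $\|V_i\|\le\|v_i\|/(2\pi)$ if $v_i$ is even. The same bounds relate the horizontal derivatives of $V$ and $v$. Also, $\|\dv'f\|\le\|\nabla'f\|$ for periodic planar fields.

Let $v'$ be even and $v_3$ odd. Put $m_1=\|\nabla'v'\|$ and $m_2=\|\partial_3v_3\|$. Then $\bar v_3=0$, and by Lemma \ref{lem:1d},
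\[
\|\bar v'\|^2+\|v'\|^2\le\Lambda\|\partial_3v'\|^2,\qquad\|\nabla'V_3\|^2\le\Lambda\|\nabla'v_3\|^2 .
\]
After integration by parts in the two mixed terms, the rest of \eqref{eq:Yexp} is at most
\begin{multline*}
\tfrac43\|v_3\|^2+\tfrac43\|\nabla'V'\|^2+2m_1\|V_3\|+\tfrac43\|v_3\|\|\nabla'V'\|\\
\le\frac{m_2^2+m_1^2+3m_1m_2+m_1m_2}{3\pi^2}\le\frac{m_1^2+m_2^2}{\pi^2}\le\Lambda(m_1^2+m_2^2).
\end{multline*}
Thus $Y(v)\le\Lambda\|\nabla v\|^2$ in this case.

Now let $v'$ be odd and $v_3$ even. Put $m_1=\|\partial_3v'\|$ and $m_2=\|\nabla'v_3\|$. Since $\av{\dv'v'\,\partial_3v_3}=\av{\partial_3v'\cdot\nabla'v_3}\ge-\frac12(m_1^2+m_2^2)$, the right-hand side of \eqref{eq:Y} is at least
\[
\tfrac43\Lambda\|\partial_3v_3\|^2+\Lambda\big(\|\nabla'v'\|^2+\tfrac13\|\dv'v'\|^2\big)+\tfrac23\Lambda(m_1^2+m_2^2).
\]
The first term dominates $\|\bar v_3\|^2+\frac43\|v_3\|^2$ by Lemma \ref{lem:1d}. The second dominates $\|\nabla'V'\|^2+\frac13\|\dv'V'\|^2$. As $\bar v'=0$, the rest of \eqref{eq:Yexp} is at most
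\begin{multline*}
\|v'\|^2+\|\nabla'V_3\|^2+2\|v'\|\|\nabla'V_3\|+\tfrac43m_2\|V'\|\\
\le\frac1{\pi^2}\Big(\frac{m_1^2+m_2^2}4+\frac{m_1m_2}2+\frac{2m_1m_2}3\Big)\le\frac5{6\pi^2}(m_1^2+m_2^2).
\end{multline*}
This is at most $\frac23\Lambda(m_1^2+m_2^2)$, because $\pi^2\Lambda>\frac32$. So \eqref{eq:Y} holds.

\emph{Step 4: optimality.} Let $f$ be optimal in Lemma \ref{lem:1d}, normalised by $\|f\|^2+\bar f^2=\Lambda\|\partial_3f\|^2=1$, and let $F$ be a primitive of $f$. For $k,t>0$ define
\[
m=\Big(\frac{\bar f}k\sin ky_1,\ 0,\ F(y_3)\cos ky_1\Big),\qquad n=\frac{\iota_2+tm}{|\iota_2+tm|},\qquad v=-2\Lambda t f(y_3)\cos(ky_1)\,\iota_2,
\]
and $P=n\otimes n-\frac13I$, $b=0$. Then $\dv v=0$ and $\dv P=t(f+\bar f)\cos(ky_1)\iota_2+O(t^2)$ for fixed $k$. Up to errors $O(t^3)$,
\[
\av{v\cdot\dv P}=-\Lambda t^2,\qquad
\tfrac14\|\nabla v\|^2=\tfrac{t^2}2(\Lambda+k^2\Lambda^2\|f\|^2),\qquad
\tfrac12\|\nabla P\|^2=\tfrac{t^2}2(1+k^2\|F\|^2).
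\]
By \eqref{eq:parts}, the left-hand side of \eqref{eq:sharp} equals $\frac13+\frac{t^2}2(\delta^2-\Lambda+O(k^2))+O(t^3)$. If $\delta<\delta_*$, this is less than $\frac13$ when we choose first $k$ and then $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Fix $(Q,d)\in\Q_B\times\R^2$ and put $E=\D(Q)^{-1}d$. The compact convex set $Z=\{P\in\Q_B:\iota_3\cdot\D(P)E=0\}$ contains $Q$. Its extreme points are Frank tensors, by the usual rank reduction argument (see \cite{Pat}). Indeed, if $P+\frac13I$ has rank at least two, the symmetric matrices supported on its range form a space of dimension at least three. This space contains some $A\ne0$ with $\tr A=\iota_3\cdot AE=0$, and $P\pm tA\in Z$ for small $t$.

Thus $Q=\sum_i\lambda_iP_i$ is a convex combination of Frank tensors for which $d_i:=\D(P_i)E$ is planar. As $\D$ is affine, $\sum_i\lambda_id_i=d$ and $\sum_i\lambda_iN(P_i,d_i)=N(Q,d)$. Consequently, for all $\xi\in\Sigma$,
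\begin{equation}\label{eq:mix}
\gamma_\infty(Q,d)\le\sum_i\lambda_i\gamma_0(P_i,d_i)\le W(\K(\xi))-\K(\xi)\cdot Q+\tfrac13+N(Q,d).
\end{equation}

Take a periodic texture with averages $(Q,d)$ and top value $\xi$, and let $v^0=v-(1+y_3)\xi$. Since $\av{e(v^0)}=0$,
\[
\av{W(e(v)-P)}=W(\K(\xi))-\K(\xi)\cdot Q+\av{W(e(v^0)-P)}.
\]
For $\delta\ge\delta_*$, Proposition \ref{prop:sharp}, Jensen's inequality for $N$ and \eqref{eq:mix} give $\av{L_\delta}\ge\gamma_\infty(Q,d)$. With \eqref{eq:order}, this shows that $\gamma_\delta=\gamma_\infty$.

Now let $p\le0$, so that $\gamma_0=\frac12|Q|^2+N$. The convex function $\frac13+N$ equals $\gamma_0$ on $\Q_{Fr}\times\R^2$. Together with \eqref{eq:mix}, this gives $\gamma_\infty=\frac13+N$, which is a). For $\vartheta=\delta^2/\delta_*^2<1$ we have $L_\delta=(1-\vartheta)L_0+\vartheta L_{\delta_*}$, whence $\gamma_\delta\ge\vartheta/3$. The texture in Step 4 gives a constant $Q$ with $\gamma_\delta(Q,0)<\frac13$. This proves b).
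\end{proof}

\section{Actuation}\label{sec:act}

When $\ell>0$, the Frank energy prevents oscillations and the constraint on the order tensor passes to the limit. For finite $\ell$ the order tensor can still vary over the plate.

\begin{theorem}\label{thm:act}
Let $-1<p<2$, $X\in\{Fr,U,B\}$, $\phi_0\in H^1(\omega)$ and $\ell\in(0,\infty]$. The Gamma-limit of $\F_\e$ is
\[
\G_0(u,Q)+\frac{\ell^2}2\int_\omega|\nabla'Q|^2dx'\qquad\text{on }KL^p\times H^1(\omega,\Q_X),
\]
and $+\infty$ elsewhere. For $\ell=\infty$, the last term is $0$ if $Q$ is constant and $+\infty$ otherwise.
\end{theorem}

\begin{proof}
\emph{Liminf inequality.} The Frank energy equals $\frac{\ell_\e^2}2\int_\Ob(|\nabla'Q_\e|^2+h^{-2}|\partial_3Q_\e|^2)$. Along a sequence of bounded energy, $Q_\e$ is therefore bounded in $H^1(\Ob)$ and $\partial_3Q_\e\to0$. So $Q_\e\to Q$ strongly in $L^2$, and $Q\in H^1(\omega,\Q_X)$. If $\ell=\infty$, then $Q$ is constant and the convergence is strong in $H^1$. The lower bound follows from Proposition \ref{prop:split}, \eqref{eq:convex} and lower semicontinuity of the Dirichlet integral.

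\emph{Limsup inequality.} Take $Q_\e=Q$. Let $\xi=2(Q\iota_3)'\in H^1(\omega,\R^2)$ if $p>0$, let $\xi=0$ otherwise, and put $v_\e=(1+x_3)\xi$. Define
\begin{equation}\label{eq:rec}
u_\e=\begin{cases}
u+\e^p\xi+\e^2\Big(\displaystyle\int_0^{x_3}g(x',s)\,ds\Big)\iota_3&\text{in }\Of,\\[2mm]
(1+x_3)\zeta+(\e^pv_\e',v_{\e,3})&\text{in }\Ob,
\end{cases}
\end{equation}
with $g\in C_c^\infty(\Of)$. The traces agree at the interface, so $u_\e\in\mathcal V$, and $u_\e\to u$ in $L^2(\Of)$. In the film, $\kappa_\e(u_\e)\to e'(u)+g\,\iota_3\otimes\iota_3$ in $L^2$. Hence $\lim J_f^\e(u_\e)$ tends to $J_f(u)$ as $g\to-\frac\nu{1-\nu}\tr e'(u)$ in $L^2$. In the layer, $e_h(w_\e)\to\K(z+\xi)$ in $L^2$, which produces the foundation term of \eqref{eq:G0}. Finally, $-\E_\e(Q)\le-\E_0(Q)$ because $\mathcal D\subset\mathcal D_\e$. A diagonal argument in $g$ concludes the proof.
\end{proof}

\subsection{Physical implications}

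Let $\G$ denote the limit in Theorem \ref{thm:relax} or Theorem \ref{thm:act}, according to the regime. We first eliminate the order tensor, as is done in the relaxation theorems of \cite{CLB}.

\begin{corollary}[Effective foundations]\label{cor:one}
The functionals $u\mapsto\inf_Q\F_\e(u,Q)$ Gamma-converge in $L^2(\Of,\R^3)$ to $u\mapsto\min_Q\G(u,Q)$. Suppose that $X=Fr$, $p\le0$, $\ell=0$ and $\phi_0=0$. Then this limit coincides on $KL$ with
\[
J_f(u)+\frac12\int_\omega\Big(\dist^2(\K(z),\Q)+\frac\nu{1-2\nu}\zeta_3^2\Big)dx'
\]
for $\Q=\Q_B$ if and only if $\delta=0$, and for $\Q=\Q_{Fr}$ if and only if $\delta\ge\delta_*$.
\end{corollary}

\begin{proof}
The first assertion follows from the weak compactness of $L^2(\omega,\Q_B)$. For $\delta=0$, minimise \eqref{eq:G0} pointwise. For $\delta\ge\delta_*$, Theorem \ref{thm:threshold} replaces $|\K(z)-Q|^2$ by $|\K(z)|^2-2\K(z)\cdot Q+\frac23$. This expression is affine in $Q$, so its minimum over $\Q_B$ is attained on $\Q_{Fr}$ and equals $\dist^2(\K(z),\Q_{Fr})$. Both converse statements follow from Theorem \ref{thm:threshold}b).
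\end{proof}

We turn to equilibria under a load $f\in L^2(\Of,\R^3)$. For $p<0$ the limit energy is invariant under infinitesimal planar rigid motions of the film. In that case we require $u'$ to be orthogonal to these motions in $L^2(\Of)$, both for $\F_\e$ and for $\G$.

\begin{corollary}[Convergence of saddle points]\label{cor:saddle}
The infimum of $\F_\e-\int_\Of f\cdot u$ converges to the minimum of $\G-\int_\Of f\cdot u$. Every asymptotically minimising sequence $(u_\e,Q_\e)$ has a subsequence converging to a minimiser $(u,Q)$.

Suppose in addition that $\delta=0$, or $\ell>0$, or $X=B$, or else that $X=Fr$, $p\le0$ and $\delta\ge\delta_*$. Let $\phi_\e$ and $\phi$ be the potentials that realise $\E_\e(Q_\e)$ and $\E_0(Q)$. Along the same subsequence,
\[
h^{-1}\nabla_h\phi_\e\to(\nabla'\phi,c^*)\quad\text{strongly in }L^2(\Ob,\R^3),\qquad c^*=-\frac{\D_{3\alpha}(Q)\,\partial_\alpha\phi}{\D_{33}(Q)} .
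\]
\end{corollary}

\begin{proof}
On a fixed square $U\Subset\omega$, Lemma \ref{lem:korn} controls $u(\cdot,0)$ if $p\ge0$, and $u_3(\cdot,0)$ if $p<0$. With Korn's inequality and the normalisation, this gives $\|u\|^2_{H^1(\Of)}\le C(1+J_f^\e+J_b^\e)$. The recovery sequences respect the normalisation. The first part is then the fundamental theorem of Gamma-convergence \cite{DM}.

In the listed cases, $\G+\E_0$ is the Gamma-limit for $\phi_0=0$, that is, the Gamma-limit of $\F_\e+\E_\e$. Since $\F_\e(u_\e,Q_\e)\to\G(u,Q)$, it follows that $\liminf\E_\e(Q_\e)\ge\E_0(Q)$. For $c\in C_c^\infty(\omega)$ let $\tilde\phi_\e=\phi+hx_3c$. By Gauss law,
\[
\frac1{Ch^2}\int_\Ob|\nabla_h(\tilde\phi_\e-\phi_\e)|^2\le\frac1{2h^2}\int_\Ob\D(Q_\e)\nabla_h\tilde\phi_\e\cdot\nabla_h\tilde\phi_\e-\E_\e(Q_\e).
\]
We have $h^{-1}\nabla_h\tilde\phi_\e\to(\nabla'\phi,c)$ strongly, and $\D$ is affine. The limsup of the right-hand side is therefore at most $\frac12\int_\omega\D_{33}(Q)(c-c^*)^2$. Let $c\to c^*$ in $L^2(\omega)$.
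\end{proof}

\begin{Remark}
We have not characterised the G-closure asked for in \cite{CLB}. The electrostatic work enters \eqref{eq:F} with a minus sign, so for $\delta=0$ only the largest effective permittivity in the direction of the field matters. By Lemma \ref{lem:laminate}, it is reached at no elastic cost. We also do not know a closed form of \eqref{eq:cell} for $X=U$, or for $X=Fr$ and $\delta<\delta_*$, and we do not claim that $\delta_*$ is optimal when $p>0$.
\end{Remark}

\section{Appendix}

\subsection{From textures to tiles}

\begin{proof}[Proof of Lemma \ref{lem:free}]
The last assertion follows from the first, applied to a periodic texture on a large number of periods.

Suppose that the first assertion fails for some $\eta>0$. There are then textures $(v_k,P_k,b_k)$, with top values $\xi_k$, over squares of side $R_k\to\infty$, on which the mean of $L_\delta-a$ is below $-\eta$. We shall construct a tile on which this mean is negative. Rescale the horizontal variables by $h=1/R_k$. The fields are now defined over the unit square $S$, and $\nabla$ becomes $\nabla_h$. Denote their energy densities by $L^k$.

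\emph{Choice of a point.} Since $a$ is affine and
\[
|e_h(v_k)|^2+|\nabla_hP_k|^2+|b_k|^2\le C(1+L^k),
\]
the densities $L^k$ are bounded in $L^1$. By Lemma \ref{lem:korn}, $\xi_k$ is bounded and $v_k$ is bounded in $L^2(\hat U)$ for $U\Subset S$. Along a subsequence, $\bar L^k\,dx'$ converges weakly$^*$ in $S$ to a measure $\mu$, while $\bar P_k\wto P_*$ and $\bar b_k'\wto b_*$ in $L^2(S)$. If $m$ is the density of the absolutely continuous part of $\mu$, then $\int_S(m-a(P_*,b_*))\le-\eta$.

We can thus choose an $L^2$-Lebesgue point $x_0$ of $(P_*,b_*)$ with the following properties. With $d=b_*(x_0)$,
\[
m(x_0)-a(P_*(x_0),d)\le-\eta .
\]
Moreover, if $S_r$ is the square of side $r$ centred at $x_0$, both $r^{-2}\mu(S_r)$ and $r^{-2}\mu(\cl S_r)$ tend to $m(x_0)$.

Fix small $t,r>0$. Take $\theta\in C_c^\infty(S_r,[0,1])$ with $\theta=1$ on $S_{(1-t)r}$ and $|\nabla'\theta|\le C/(tr)$, and put $T=\cl S_r\setminus S_{(1-t)r}$. We modify the three fields over $T$. Constants below do not depend on $k,r,t$.

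\emph{Displacement.} Let $\tilde v_k=\theta v_k+(1-\theta)(1+x_3)\xi_k$. As $h\to0$, we have $e_h(\tilde v_k)-\theta e_h(v_k)-(1-\theta)\K(\xi_k)\to0$ in $L^2(\hat S_r)$.

\emph{Order tensor.} If $X=U$ or $B$, let $\tilde P_k=\theta P_k$. If $X=Fr$, lift $P_k$ to a director $n_k$ and let $g=\theta n_k+(1-\theta)\iota_3$. Following \cite{HKL}, for $|c|<\frac12$ let $\pi_c$ be the projection onto $S^2$ along rays issuing from $c$. It fixes $S^2$, and $|\nabla\pi_c(y)|\le C/|y-c|$. The function $|y|^{-2}$ is locally integrable in $\R^3$. By Fubini's theorem there is $c$ such that $g\ne c$ almost everywhere and
\[
\int_{\hat T}\frac{|\nabla_hg|^2}{|g-c|^2}\le C\int_{\hat T}|\nabla_hg|^2 .
\]
Then $\pi_c(g)\in H^1(\hat S_r,S^2)$, as one sees by approximating $\pi_c$ with Lipschitz truncations. Let $\tilde P_k$ be the associated Frank tensor. In all three models, $\tilde P_k$ takes values in $\Q_X$, equals $P_k$ where $\theta=1$ and $Q_\circ$ where $\theta=0$, and satisfies
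\[
\int_{\hat T}|\nabla_h\tilde P_k|^2\le C\int_{\hat T}|\nabla_hP_k|^2+o(1).
\]

\emph{Dielectric displacement.} The field $\bar b_k'$ is divergence free. Write $\bar b_k'-d=\nabla^\perp\psi_k$ on $S_r$, with $\psi_k$ of zero mean. Let $A_k=\int_{-1}^{x_3}(b_k'-\bar b_k')$, which vanishes on both faces, and set
\[
\tilde b_k=d+\theta(b_k-d)+\psi_k\nabla^\perp\theta-h(A_k\cdot\nabla'\theta)\iota_3 .
\]
Test the last three terms against $\nabla_h\chi$, with $\chi$ smooth. The results are, in this order,
\[
-h\int\chi\,(b_k'-d)\cdot\nabla'\theta,\qquad h\int\chi\,(\bar b_k'-d)\cdot\nabla'\theta,\qquad h\int\chi\,(b_k'-\bar b_k')\cdot\nabla'\theta .
\]
Their sum is zero, so $\tilde b_k$ satisfies the differential constraint. Furthermore, $hA_k\to0$ in $L^2$. Rellich's theorem and Poincar\'e's inequality give $\lim_k\int_{S_r}\psi_k^2\le Cr^2\int_{S_r}|b_*-d|^2$.

\emph{Conclusion.} In the original variables, $(\tilde v_k,\tilde P_k,\tilde b_k)$ is a tile over $S_r/h$. Let $\tilde L^k$ be its energy density. The fields are unchanged outside $\hat T$, so the estimates above give
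\begin{multline*}
\limsup_{k\to\infty}\int_{\hat S_r}\big(\tilde L^k-a(\tilde P_k,\tilde b_k')\big)\\
\le\mu(\cl S_r)-\int_{S_r}a(P_*,b_*)+C\big(|T|+\mu(T)\big)+\frac C{t^2}\int_{S_r}|b_*-d|^2 .
\end{multline*}
After division by $r^2$, the limit of the right-hand side as $r\to0$ is at most $-\eta+Ct$. Choosing $t$ small, then $r$ small, then $k$ large, we contradict the hypothesis on tiles.
\end{proof}

\subsection{Laminates without stress or charge}

We use the standard sawtooth construction. Let $O\subset\R^n$ be open and bounded, $m\in\R^n$ and $t_-<0<t_+$. Let $\lambda_\pm>0$ satisfy $\lambda_++\lambda_-=1$ and $\lambda_+t_++\lambda_-t_-=0$. For every $\eta>0$ there are a Lipschitz function $\chi$ with compact support in $O$ and disjoint open sets $O_\pm\subset O$ such that
\begin{equation}\label{eq:saw}
\nabla\chi=t_\pm m\ \text{ on }O_\pm,\qquad\big||O_\pm|-\lambda_\pm|O|\big|\le\eta,\qquad|\nabla\chi|\le C,
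\end{equation}
with $C$ independent of $\eta$. For $m\neq0$, multiply a rapidly oscillating sawtooth function of $m\cdot x$ by a cut-off. The case $m=0$ is trivial.

\begin{lemma}\label{lem:laminate}
Let $Q\in\Q_B$, $E\in\R^3$, $\eta>0$, and let $O\subset\R^3$ be open and bounded. There are Lipschitz maps $v:\R^3\to\R^3$ and $P:\R^3\to\Q_X$, and a divergence-free field $c\in L^\infty(\R^3,\R^3)$, such that $v$, $P-Q_\circ$ and $c$ have compact support in $O$ and
\[
\|Q+e(v)-P\|_{L^2(O)}+\|\D(Q)E+c-\D(P)E\|_{L^2(O)}\le\eta .
\]
\end{lemma}

\begin{proof}
We argue by induction on the rank of $M=Q+\frac13I$. If the rank is one, then $Q\in\Q_{Fr}\subset\Q_X$. Take $v=c=0$, and obtain $P$ by composing a path from $Q_\circ$ to $Q$ with a cut-off that equals $1$ on most of $O$.

Suppose that the rank is at least two. The range of $M$ contains a unit vector $q\perp E$ and a unit vector $m\perp q$. Put $A=q\otimes m+m\otimes q$. Then
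\[
\tr A=0,\qquad AE=(m\cdot E)\,q .
\]
The matrix $A$ is indefinite and supported on the range of $M$. Hence $\{t:M+tA\ge0\}=[t_-,t_+]$ with $t_-<0<t_+$, and $M+t_\pm A$ have smaller rank than $M$. Let $Q_\pm=Q+t_\pm A\in\Q_B$. With $\chi$ as in \eqref{eq:saw}, set
\[
v^0=2\chi\,q,\qquad c^0=\epsilon_a(m\cdot E)\big((m\cdot\nabla\chi)q-(q\cdot\nabla\chi)m\big).
\]
Then $\dv c^0=0$, and on $O_\pm$ we have
\[
Q+e(v^0)=Q_\pm,\qquad\D(Q)E+c^0=\D(Q_\pm)E .
\]
Apply the induction hypothesis to $Q_\pm$ on $O_\pm$, with the same $E$, and add the resulting fields to $v^0$ and $c^0$. Put $P=Q_\circ$ on the rest of $O$. This remainder has arbitrarily small measure, and all fields are uniformly bounded on it.
\end{proof}

\subsection{Recovery sequences}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $U\subset\R^2$ be open and bounded. A \emph{patch} over $U$ is a sequence
\[
(v_\e,P_\e,c_\e)\in H^1(\hat U,\R^3)\times H^1(\hat U,\Q_X)\times L^2(\hat U,\R^3)
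\]
with the following properties:
\begin{itemize}
\item it equals $(0,Q_\circ,0)$ for $x'$ outside a compact subset of $U$;
\item $v_\e(\cdot,-1)=0$, and $v_\e(\cdot,0)$ is an element of $C_c^\infty(U,\Sigma)$ independent of $\e$;
\item $\int c_\e\cdot\nabla_h\psi=0$ for all $\psi\in C^\infty(\R^3)$.
\end{itemize}
Patches over finitely many disjoint subsets of $U$ combine into a patch over $U$, on extension by $(0,Q_\circ,0)$. We call $(Q,d,m)\in\Q_B\times\R^2\times\R$ \emph{attainable} if, for every $U$ and every $\eta>0$, some patch over $U$ satisfies
\[
\limsup_{\e\to0}\Big|\int_{\hat U}(P_\e-Q)\Big|\le\eta|U|,\qquad
\limsup_{\e\to0}\Le(v_\e,P_\e,d+c_\e;U)\le(m+\eta)|U| .
\]

\emph{Step 1: the attainable set is closed and convex.} Closedness follows from the inequality
\begin{equation}\label{eq:young}
N(P,d+c)\le(1+t)N(P,\tilde d+c)+\frac Ct|d-\tilde d|^2,\qquad0<t<1 .
\end{equation}
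Let $(Q,d,m)$ be the convex combination, with weights $\lambda_\pm$, of two attainable triples $(Q_\pm,d_\pm,m_\pm)$. In two dimensions, \eqref{eq:saw} provides $\chi$ with $d+\nabla^\perp\chi=d_\pm$ on open sets $U_\pm\subset U$ of measure close to $\lambda_\pm|U|$. Combine patches for the two triples over $U_\pm$, and add $\nabla^\perp\chi$ to $c_\e$. The energy density is bounded on the small remaining set. So $(Q,d,m)$ is attainable.

The attainable set is therefore the epigraph of a convex lower semicontinuous function $\gamma\ge0$.

\emph{Step 2: $\gamma\le\gamma_\delta$.} Given $U$, let $\theta\in C_c^\infty(U,[0,1])$ equal $1$ on an open set $U_0$ with $|U\setminus U_0|$ small.

Let $\delta=\infty$. For $Q\in\Q_X$ and $\xi\in\Sigma$, take $v_\e=(1+x_3)\theta\xi$ and $c_\e=0$. Let $P_\e$ be the composition of a path from $Q_\circ$ to $Q$ with $\theta$. The Frank energy is $O(\ell_\e^2)$, which tends to zero. Hence $\gamma\le\gamma_0$ on $\Q_X\times\R^2$, and Step 1 gives $\gamma\le\gamma_\infty$.

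Let $\delta<\infty$, and let $(v,P,b)$ be a tile of side $R$ with data $\xi,d$. On each square of the grid $Rh\mathbb Z^2$ contained in $U_0$, place a translate of $(v,P,b-d)(x'/h,x_3)$. Elsewhere use $((1+x_3)\theta\xi,Q_\circ,0)$. This patch shows that
\begin{equation}\label{eq:tile}
\gamma(\av P,d)\le\av{L_\delta(v,P,b)}\qquad\text{for every tile.}
\end{equation}
If $\delta>0$, each affine minorant of $\gamma$ thus satisfies the hypothesis of Lemma \ref{lem:free}, and so lies below $\gamma_\delta$. Hence $\gamma\le\gamma_\delta$.

If $\delta=0$, fix $(Q,d)\in\Q_B\times\R^2$ and $\xi\in\Sigma$. Apply Lemma \ref{lem:laminate} in $(0,1)^2\times(-1,0)$ with $E=\D(Q)^{-1}d$. Then $((1+y_3)\xi+v,P,d+c)$ is a tile with $\av P=Q+O(\eta)$. The mean of $L_0$ on this tile is
\[
W(\K(\xi)-Q)+\tfrac12\av{\D(P)}E\cdot E+O(\eta)=W(\K(\xi)-Q)+N(Q,d)+O(\eta).
\]
By \eqref{eq:tile} and lower semicontinuity, $\gamma\le\gamma_0$.

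\emph{Step 3: assembly.} Let $(u,Q)\in KL^p\times L^2(\omega,\Q_B)$, and let $d\in\mathcal D$ be optimal in \eqref{eq:G}. Let $U_i$ be the nonempty intersections of $\omega$ with the squares of a grid of side $r$. Let $Q^r$ and $d^r$ be the piecewise constant averages of $Q$ and $d$ on these sets. By Step 2, we can choose on each $U_i$ a patch for $(Q^r,d^r,\gamma_\delta(Q^r,d^r))$ with $\eta=r$. Combine these into a patch $(v_\e,P_\e,c_\e)$ over $\omega$. By \eqref{eq:young} and Jensen's inequality,
\begin{equation}\label{eq:assemble}
\limsup_{\e\to0}\Le(v_\e,P_\e,d+c_\e;\omega)\le(1+t)\int_\omega\big(\gamma_\delta(Q,d)+r\big)+\frac Ct\|d-d^r\|^2_{L^2(\omega)} .
\end{equation}
Also, $\limsup_\e|\int_\omega(\bar P_\e-Q)\psi|\le Cr\|\psi\|_{C^1}$ for all $\psi\in C^1_c(\R^2)$. The field $b_\e=d+c_\e$ belongs to $\mathcal D_\e$, and $\int_\Ob b_\e'\cdot\nabla'\phi_0=\int_\omega d\cdot\nabla'\phi_0$.

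Define $u_\e$ by \eqref{eq:rec}, with the present $v_\e$ and with $\xi=v_\e(\cdot,0)$, which is smooth and independent of $\e$. As in the proof of Theorem \ref{thm:act}, $u_\e\in\mathcal V$ and $u_\e\to u$, and we can choose $g$ so that $\lim J_f^\e(u_\e)\le J_f(u)+r$. If $p\le0$, then $\xi=0$ and $u'_\e=u'$ in $\Of$. In the layer,
\[
w_\e=(1+x_3)(\e^{-p}\zeta',\zeta_3)+v_\e,\qquad(\e^{-p}\zeta',\zeta_3)\to z\ \text{ in }H^1(\omega,\R^3).
\]
The energies are bounded, so \eqref{eq:dual} and Proposition \ref{prop:split}d) give
\[
\F_\e(u_\e,P_\e)\le J_f^\e(u_\e)+J_c(u,\bar P_\e)+\Le(v_\e,P_\e,b_\e;\omega)-\int_\omega d\cdot\nabla'\phi_0+o(1).
\]
The functional $J_c(u,\cdot)$ is weakly continuous. Use \eqref{eq:assemble}, let $\e\to0$, then $r\to0$, then $t\to0$, and extract a diagonal sequence.
\end{proof}

\end{document}
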